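# Enumerating Minimal Triangulations in Nearly Ranked Order with Polynomial Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that listing the minimal triangulations of a graph from best to worst is, up to a constant factor in quality, no harder than finding one good triangulation. Starting from any α-approximate tree decomposition, we enumerate all minimal triangulations, and hence all proper tree decompositions, with polynomial delay. No answer costs more than α+1 times any later answer. This holds on all graphs and for every efficiently computable monotone subadditive measure of bags, including the measures behind treewidth and fractional hypertree width. An optimal start gives the factor 2, which is best possible in this generality unless P = NP. The same algorithm ranks within a factor O(α) by the number of edges, and by fill on graphs of bounded degeneracy. We also show that exact ranking by width can be done with fixed-parameter delay, which answers a question of Ravid, Medini and Kimelfeld.

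## 1. Introduction

Algorithms for join evaluation, constraint satisfaction, probabilistic inference and sparse linear systems often begin by choosing a *tree decomposition* of a graph, or equivalently a *triangulation*. This choice largely determines their running time. The usual estimates of that time are the *width*, its weighted and hypergraph variants, and the *fill*. They are NP-hard to optimize [2, 25], and they are only estimates: two decompositions of equal width can perform very differently.

Carmeli, Kenig, Kimelfeld and Kröll [8] therefore proposed to generate many decompositions and let the application pick one. They proved that the non-redundant (*proper*) tree decompositions correspond to the minimal triangulations, and enumerated the latter in incremental polynomial time. Brosse, Limouzy and Mary [7] improved this to polynomial delay and polynomial space. Neither algorithm guarantees anything about the order of the answers. Since an application can inspect only a short prefix of an exponentially long list, the order decides whether it sees the good decompositions at all.

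Ravid, Medini and Kimelfeld [22] obtained a ranked order with polynomial delay in two restricted settings: graphs with polynomially many minimal separators, and triangulations whose width is bounded by a constant. In the second setting the constant appears in the exponent of the delay, and they asked whether a fixed-parameter delay is possible. Carmeli et al. [8] left open whether any order can be guaranteed when the number of minimal separators is unrestricted. Later work lists the building blocks of low-width triangulations, namely small minimal separators [15] and small potential maximal cliques [14]. However, a small building block need not belong to any triangulation of small width.

In this paper we answer both questions. Our main algorithm receives one triangulation, called the *seed*, which may come from any heuristic, approximation algorithm or exact solver. It then prints all minimal triangulations with polynomial delay. Define the cost of a triangulation as the largest measure of one of its cliques, for a monotone subadditive measure. Then every answer $h$ satisfies

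$$\text{cost}(h)\;\le\;\text{cost}(\text{seed})+\text{cost}(\text{best answer not printed before } h)$$

(Theorem 4.2). Thus any guarantee for computing a single decomposition becomes a guarantee for the entire list. We prove an analogous result for the number of edges and for fill (Theorem 5.4). Exact order with polynomial delay is impossible unless P = NP, even with an optimal seed. For width, we obtain exact order with fixed-parameter delay (Theorem 6.1).

The main algorithm is a best-first search along the *flips* of Brosse et al. [7]. Such a search is useful only if it does not have to pass through expensive triangulations in order to reach a cheap one. We prove that it does not: any two minimal triangulations are joined by a sequence of flips along which the cost stays within the sum of their costs. For the number of edges, it stays within a constant times that sum.

Several ingredients come from earlier work. The flip, and the argument in Lemma 3.2, are due to Brosse et al. [7], who build on the proximity search of Conte and Uno [10]. We only observe that their argument can be run inside any chordal supergraph. Kobayashi, Kurita and Wasa [16] traverse solution graphs with a slack in the weight for monotone properties, which chordality is not. Lemma 4.1 is a tree-shaped relative of the reconfiguration of linear layouts by Arrighi et al. [3]. The marking in Lemma 5.1 adapts a standard technique for protrusion decompositions and subset separators (see [13]).

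Section 2 fixes notation and shows that exact ranking is intractable. Section 3 presents the algorithm. We analyze it for bag measures in Section 4 and for fill in Section 5. Section 6 treats exact ranking by width, and Section 7 lists what remains open.

## 2. Preliminaries

### 2.1. Graphs

Graphs are finite, simple and undirected. A graph $g$ has node set $V(g)$ and edge set $E(g)$. For the input graph, $n$ and $m$ denote their sizes. For $U\subseteq V(g)$, we write $g[U]$ for the induced subgraph and $g\setminus U$ for $g[V(g)\setminus U]$. The set $N(U)$ consists of the nodes outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. A subscript names the graph when needed.

For graphs on the same nodes, $g\subseteq h$ means $E(g)\subseteq E(h)$. To *saturate* a set is to add the edges that make it a clique. A graph is *$d$-degenerate* if every nonempty subgraph has a node of degree at most $d$. In that case $|E(g[U])|\le d|U|$ for all $U$.

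### 2.2. Chordality and Triangulation

A *hole* is an induced cycle of length at least four, and a graph is *chordal* if it has no hole. A *triangulation* of $g$ is a chordal graph $h\supseteq g$ on the same nodes. It is *minimal* if it properly contains no triangulation of $g$. Its *fill edges* are those of $E(h)\setminus E(g)$, and $\mathrm{fill}(h)$ is their number. Its *width* is its largest clique size minus one. The treewidth $\mathrm{tw}(g)$ is the least width of a triangulation.

We use the following standard facts.

- Chordality is preserved by taking induced subgraphs, by adding a node adjacent to all others, and by gluing two graphs along a common clique.
- A chordal graph has a *perfect elimination ordering*, in which every node forms a clique with its later neighbors.
- Consequently, a chordal graph on $n$ nodes has at most $n$ maximal cliques. If these have size at most $s$, then it has at most $sn$ edges.

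**Theorem 2.1** (Rose, Tarjan and Lueker [23]). *If $h\subsetneq J$ are chordal graphs on the same nodes, then $J-e$ is chordal for some $e\in E(J)\setminus E(h)$.*

Hence greedy removal of fill edges turns a triangulation $J$ of $g$ into a minimal triangulation $\mathsf{Minimize}(g,J)\subseteq J$ in polynomial time.

### 2.3. Tree Decomposition

A *tree decomposition* of $g$ is a tree whose vertices carry *bags* of nodes of $g$. Every edge lies in some bag, and the bags that contain any given node form a nonempty subtree. Every clique of $g$ lies in some bag. Saturating all bags gives a triangulation, and a graph is chordal if and only if it has a tree decomposition whose bags are cliques.

We need only the following about proper tree decompositions.

**Theorem 2.2** (Carmeli et al. [8]). *The proper tree decompositions of $g$ are partitioned into nonempty classes, one for each minimal triangulation $h$. The bags of each member of this class are the maximal cliques of $h$. Given $h$, the class can be enumerated with polynomial delay.*

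Therefore all of our enumeration results carry over to proper tree decompositions.

### 2.4. Enumeration

An enumeration algorithm prints every answer exactly once. Its *delay* is the longest time before the first answer, between consecutive answers, or after the last answer. Given a cost function $\kappa$, the output is *$\beta$-ranked* if $\kappa(h)\le\beta\,\kappa(h')$ whenever $h$ is printed before $h'$. It is *exactly ranked* if it is 1-ranked.

The following is a form of the Cheater's Lemma of Carmeli and Kröll [9].

**Lemma 2.3.** *Suppose that a procedure generates graphs on the nodes of $g$ with delay $D$, each at most $q$ times. Then they can be enumerated without repetition, in the order of first generation, with delay $O(q(D+n^{O(1)}))$.*

*Proof.* Keep the generated graphs in a search tree and append each new one to a queue. Print one graph from the queue after every $q$ generations, and empty the queue at the end. The first $iq$ generations include at least $i$ distinct graphs, so the queue is never empty when needed. ∎

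### 2.5. Ranking the Minimal Triangulations

The first answer of an exactly ranked enumeration solves an NP-hard problem. Supplying that answer does not remove the difficulty.

**Proposition 2.4.** *Unless P = NP, the minimal triangulations cannot be exactly ranked by width with polynomial delay, even if one of minimum width is given.*

*Proof.* Let $G$ be a non-complete graph on $r$ nodes. Obtain $g$ by adding an independent set $I$ of $r$ nodes, each adjacent to all of $V(G)$. In every triangulation, $V(G)$ or $I$ is a clique, since otherwise there is a hole of length four.

Saturating $V(G)$ gives a minimal triangulation of width $r$. The other minimal triangulations are obtained by saturating $I$ and choosing a minimal triangulation of $G$. Their least width is $r+\mathrm{tw}(G)$. So the first triangulation is optimal, and the second answer in an exactly ranked order reveals $\mathrm{tw}(G)$. Computing this number is NP-hard [2]. ∎

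We must therefore relax either the order (Sections 3–5) or the delay (Section 6).

## 3. Best-First Enumeration along Flips

### 3.1. Flips

Let $h$ be a minimal triangulation of $g$, and let $e=\{x,y\}$ be a fill edge. The graph $\mathsf{Flip}(h,e)$ is obtained from $h$ by saturating $N_h(x)\cap N_h(y)$ and deleting $e$.

**Lemma 3.1** (Brosse et al. [7]). *$\mathsf{Flip}(h,e)$ is a triangulation of $g$.*

*Proof.* Take a tree decomposition of $h$ whose bags are cliques. The bags that contain both $x$ and $y$ form a subtree, and their union is $Z=\{x,y\}\cup(N_h(x)\cap N_h(y))$. Replace this subtree by two adjacent vertices with the bags $Z\setminus\{x\}$ and $Z\setminus\{y\}$.

Each neighbor of the old subtree has a bag that misses $x$ or $y$. Attach it to a new vertex whose bag misses the same node. The result is a tree decomposition of $\mathsf{Flip}(h,e)$ whose bags are cliques. Finally, the only deleted edge is not an edge of $g$. ∎

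The *successors* of $h$ are the graphs $\mathsf{Minimize}(g,\mathsf{Flip}(h,e))$ for the fill edges $e$ of $h$. A *flip path* is a sequence of minimal triangulations in which each is a successor of the preceding one.

**Lemma 3.2.** *Let $h$ and $h'$ be minimal triangulations of $g$ that are contained in a triangulation $J$. There is a flip path from $h$ to $h'$ whose members are all contained in $J$.*

*Proof.* We use induction on $|E(J)|$. If $J=h'$, then $h=h'$ by minimality. Otherwise, Theorem 2.1 gives an edge $e=\{x,y\}\in E(J)\setminus E(h')$ such that $J-e$ is chordal. If $e\notin E(h)$, apply the induction hypothesis to $J-e$.

Suppose that $e\in E(h)$. Then $e$ is a fill edge, since it is missing from $h'$. The set $N_J(x)\cap N_J(y)$ is a clique of $J$, because two nonadjacent members would form a hole with $x$ and $y$ in $J-e$. Hence $\mathsf{Flip}(h,e)\subseteq J-e$. The corresponding successor of $h$ is also contained in $J-e$, and the induction hypothesis applies to it. ∎

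This lemma lets us reason about arbitrary triangulations instead of minimal ones.

**Definition 3.3** (Zigzag). A *zigzag* from $h$ to $h'$ is a sequence $h=J_0,J_1,\dots,J_r=h'$ of triangulations of $g$ such that, of every two consecutive members, one contains the other.

**Corollary 3.4.** *Given a zigzag between minimal triangulations $h$ and $h'$, there is a flip path from $h$ to $h'$ in which every member is contained in some member of the zigzag.*

*Proof.* Choose minimal triangulations $h_i\subseteq J_i$. Then $h_0=h$ and $h_r=h'$. Apply Lemma 3.2 to $h_i$, $h_{i+1}$ and the larger of $J_i$ and $J_{i+1}$, and concatenate the paths. ∎

### 3.2. Algorithm Description

Let $\kappa$ be a cost function on triangulations that is computable in polynomial time. We assume that it is *monotone*, that is, $J\subseteq J'$ implies $\kappa(J)\le\kappa(J')$. The algorithm is shown in Figure 1.

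It keeps a set $\mathcal P$ of all answers discovered so far, and a priority queue $\mathcal Q$ of those not yet printed. By monotonicity, the first answer costs no more than the seed.

```
Algorithm EnumRanked(g, seed, κ)
 1: h0 := Minimize(g, seed)
 2: Q := {h0};  P := {h0}
 3: while Q ≠ ∅ do
 4:     remove from Q a graph h with the least κ(h)
 5:     print h
 6:     for all fill edges e of h do
 7:         h' := Minimize(g, Flip(h, e))
 8:         if h' ∉ P then insert h' into P and into Q
```
*Figure 1: Best-first enumeration of the minimal triangulations.*

### 3.3. Correctness and Efficiency

**Theorem 3.5.** *$\mathsf{EnumRanked}$ enumerates the minimal triangulations of $g$ with polynomial delay. Suppose that $h_1$ is printed before $h$, and that $h_2$ is a minimal triangulation not printed before $h$. Then every zigzag from $h_1$ to $h_2$ has a member $J$ with $\kappa(h)\le\kappa(J)$.*

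*Proof.* Only minimal triangulations enter $\mathcal Q$, each at most once. Any two of them lie inside the complete graph, so by Lemma 3.2 all are reachable from $h_0$. Hence all are printed.

An iteration computes at most $n^2$ successors. The collections $\mathcal P$ and $\mathcal Q$ hold at most $2^{n^2}$ graphs. With balanced search trees, each operation on them takes $O(n^2)$ comparisons. The delay is therefore polynomial.

For the last claim, take the flip path from $h_1$ to $h_2$ given by Corollary 3.4. Let $h_3$ be its first member that is not printed before $h$. The predecessor of $h_3$ has been printed and processed, so $h_3$ is in $\mathcal Q$ when $h$ is selected. Thus $\kappa(h)\le\kappa(h_3)\le\kappa(J)$, where $J$ is a member of the zigzag that contains $h_3$. ∎

It remains to show that cheap zigzags exist. The algorithm never constructs them.

## 4. Ranking by Bag Measures

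A *bag measure* is a nonnegative function $\mu$ on sets of nodes, computable in polynomial time, such that
$$\mu(A)\le\mu(A\cup B)\le\mu(A)+\mu(B)\qquad\text{for all }A,B.$$
It defines the monotone cost $\kappa_\mu(J)=\max\{\mu(K): K\text{ is a clique of }J\}$. The least cost of a triangulation equals the least possible value of the largest bag measure in a tree decomposition. Three examples follow.

- For $\mu(B)=|B|$, the cost is the width plus one.
- If $\mu(B)$ is a sum of nonnegative node weights, such as logarithms of domain sizes, then the cost describes the largest table in probabilistic inference.
- If $g$ is the primal graph of a hypergraph and $\mu(B)$ is the fractional edge cover number of $B$, then the least cost is the fractional hypertree width.

### 4.1. Sweeping from One Triangulation to Another

We build $h'$ from the top down, one node at a time. The parts of the graph not yet reached keep the structure of $h$.

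**Lemma 4.1.** *Let $h$ and $h'$ be triangulations of $g$, not necessarily minimal. There is a zigzag from $h$ to $h'$ in which every clique of every member is contained in the union of a clique of $h$ and a clique of $h'$. If $h$ has no edge between distinct components of $h'$, then neither does any member.*

*Proof.* Let $v_1,\dots,v_n$ be a perfect elimination ordering of $h'$. For $0\le i\le n$, let $\mathcal C_i$ be the set of components of $h'[\{v_1,\dots,v_i\}]$. For $C\in\mathcal C_i$, put $S(C)=N_{h'}(C)$. All nodes of $S(C)$ come after $v_i$.

We claim that if $v$ is the last node of $C$, then $S(C)\cup\{v\}$ is a clique of $h'$. Let $u\in S(C)$, and take a shortest path in $h'$ from $v$ to $u$ with its interior in $C$. If the interior were nonempty, its earliest node would have two later neighbors on the path. These would be adjacent, which would shorten the path. So all nodes of $S(C)$ are later neighbors of $v$, and the claim follows.

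Let $J_i$ be the graph with the following edges:

1. the edges of $h'$ among $v_{i+1},\dots,v_n$;
2. for every $C\in\mathcal C_i$, the edges of $h[C]$;
3. for every $C\in\mathcal C_i$, all edges between $C$ and $S(C)$.

Every edge of $g$ belongs to both $h$ and $h'$, and is therefore of one of these types. The graph $J_i[C\cup S(C)]$ is the chordal graph $h[C]$ fully joined to the clique $S(C)$. These graphs are glued to $h'[\{v_{i+1},\dots,v_n\}]$ along the cliques $S(C)$. Hence $J_i$ is a triangulation of $g$. A clique of $J_i$ that meets $C$ lies in the union of a clique of $h$ and $S(C)$. A clique that meets no member of $\mathcal C_i$ is a clique of $h'$.

For $i\ge1$, let $C\in\mathcal C_i$ contain $v_i$. Obtain $J_i^+$ from $J_i$ by joining $v_i$ to all other nodes of $C$. On $C\cup S(C)$, this graph is $h[C\setminus\{v_i\}]$ fully joined to $S(C)\cup\{v_i\}$, which is a clique of $h'$. So $J_i^+$ is also a triangulation with the required property of cliques.

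The family $\mathcal C_{i-1}$ arises from $\mathcal C_i$ by replacing $C$ with the components $C'$ of $h'[C\setminus\{v_i\}]$. Each of these has $S(C')\subseteq S(C)\cup\{v_i\}$, and the later neighbors of $v_i$ in $h'$ lie in $S(C)$. Hence $J_{i-1}\subseteq J_i^+$. The required zigzag is
$$h\supseteq J_n\subseteq J_n^+\supseteq J_{n-1}\subseteq\dots\subseteq J_1^+\supseteq J_0=h'.$$
No graph $J_i$ or $J_i^+$ has an edge between distinct components of $h'$, which gives the last claim. ∎

### 4.2. Main Result

**Theorem 4.2.** *Let $\mu$ be a bag measure. With the cost $\kappa_\mu$, algorithm $\mathsf{EnumRanked}$ enumerates the minimal triangulations with polynomial delay, and*
$$\kappa_\mu(h)\le\kappa_\mu(h_1)+\kappa_\mu(h_2)$$
*whenever $h_1$ is printed before $h$ and the minimal triangulation $h_2$ is not. In particular, if the seed costs at most $\alpha$ times the optimum, then the output is $(\alpha+1)$-ranked.*

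*Proof.* By monotonicity and subadditivity of $\mu$, every member of the zigzag of Lemma 4.1 from $h_1$ to $h_2$ costs at most $\kappa_\mu(h_1)+\kappa_\mu(h_2)$. The inequality now follows from Theorem 3.5.

For the last claim, note that $\kappa_\mu(h_0)\le\alpha\,\kappa_\mu(h_2)$ for every $h_2$. This covers $h=h_0$. For every later $h$, apply the inequality with $h_1=h_0$. ∎

Since $h_1$ may be any earlier answer, the guarantee improves during the run. Once an optimal triangulation has been printed, the rest of the output is 2-ranked.

Known algorithms for a single decomposition provide the following seeds. Here $k=\mathrm{tw}(g)+1$, and $w$ is the fractional hypertree width.

**Corollary 4.3.** *After the stated preprocessing, the minimal triangulations and the proper tree decompositions can be enumerated with polynomial delay in $\beta$-ranked order.*

| Cost | Inputs | Preprocessing (seed) | $\beta$ |
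|---|---|---|---|
| width + 1 | all graphs | polynomial [12] | $O(\sqrt{\log(k+1)})$ |
| width + 1 | planar graphs | polynomial [24] | $5/2$ |
| width + 1 | all graphs | $2^{O(k)}n^{O(1)}$ [18] | $3$ |
| width + 1 | all graphs | $2^{O(k^2)}n^{O(1)}$ [19] | $2$ |
| fractional hypertree width | all hypergraphs | polynomial [17] | $O(\log n\,\log(w+1))$ |

In the third and fourth rows, the exponential time is spent only once. The delay is a fixed polynomial, however large the widths of the answers become. Unless P = NP, the first row cannot be improved to a constant, since even the first answer would then approximate treewidth within a constant factor [5].

The theorem also provides a stopping rule for exact optimization.

**Corollary 4.4.** *Let $\mathrm{opt}$ be the least value of $\kappa_\mu$. An optimal triangulation can be computed in polynomial time per minimal triangulation of cost at most $\kappa_\mu(h_0)+\mathrm{opt}$.*

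*Proof.* Let $b$ be the least cost printed so far. Stop when $\mathcal Q$ is empty or the next answer costs at least $2b$. If $b>\mathrm{opt}$, then by Theorem 4.2 the next answer costs at most $b+\mathrm{opt}<2b$. So we stop only when $b=\mathrm{opt}$. In both cases, every printed answer costs at most $\kappa_\mu(h_0)+\mathrm{opt}$. ∎

### 4.3. Tightness of the Factor

**Proposition 4.5.** *Let $\beta<2$. Unless P = NP, there is no algorithm with polynomial delay that, given a graph, a bag measure and an optimal seed, enumerates the minimal triangulations in $\beta$-ranked order.*

*Proof.* Let $\varphi$ be a Boolean formula over $x_1,\dots,x_s$ that is satisfied by the all-false assignment. Deciding whether $\varphi$ has another satisfying assignment is NP-hard. Let $g$ consist of two cliques $\{p_a\}$ and $\{q_a\}$, both indexed by the $2s$ literals $a$, together with the matching edges $\{p_a,q_a\}$.

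A supergraph of $g$ is chordal if and only if the neighborhoods of the nodes $p_a$ in the second clique are nested. Hence the minimal triangulations correspond to the orderings $a_1,\dots,a_{2s}$ of the literals, with $p_{a_i}$ adjacent to $q_{a_j}$ exactly when $j\le i$. The maximal cliques of such a triangulation are the sets
$$B_i=\{q_{a_1},\dots,q_{a_i}\}\cup\{p_{a_i},\dots,p_{a_{2s}}\},$$
all of size $2s+1$. The set $B_i$ determines $i$, $a_i$ and $\{a_1,\dots,a_i\}$.

Call a set of this form *cheap* if both of the following hold:

- $a_i$ is a literal of the variable whose index is congruent to $i$ modulo $s$;
- if $i=s$, then $\{a_1,\dots,a_s\}$ is a satisfying assignment of $\varphi$.

Put $\mu(B)=1$ if $|B|\le2s$ or $B$ is cheap, and $\mu(B)=2$ otherwise. This is a bag measure. The minimal triangulations of cost 1 correspond bijectively to the satisfying assignments, and the all-false assignment gives an optimal seed. In a $\beta$-ranked order, all answers of cost 1 come first. So the first two answers tell whether $\varphi$ has another satisfying assignment. ∎

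## 5. Ranking by Fill

The zigzag of Lemma 4.1 joins a whole clique to a possibly large part of the graph, and may add far too many edges. We therefore apply it separately at each scale of clique sizes, and only to nodes that can pay for that scale.

### 5.1. Coarsening Two Triangulations

**Lemma 5.1.** *Let $h$ and $h'$ be triangulations of a graph $G$, and let $k\ge1$. Let $B$ be the set of nodes that lie in a clique of size greater than $k$ in $h$ or in $h'$. There is a set $X\supseteq B$ with $|X|\le2|B|$, and for each $H\in\{h,h'\}$ there is a triangulation $\widehat H\supseteq H$, such that the following hold.*

1. *Every clique of $\widehat H$ of size greater than $10k$ is a clique of $H$.*
2. *For every component $R$ of $G\setminus X$, the set $N_G(R)$ has size at most $9k$. In $\widehat H$, it is a clique and is fully joined to $R$.*

*Proof.* For each of $h$ and $h'$, fix a rooted tree decomposition whose bags are cliques. The *top* of a node is the highest tree vertex whose bag contains it. We mark vertices in both trees and let $X$ be the union of the marked bags. Initially we mark the vertices whose bags have size greater than $k$, so that $X=B$.

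A *chunk* is a component of one of the trees after its marked vertices are deleted. The *weight* of a chunk is the number of nodes of $X$ whose top lies in it. As long as some chunk has weight $W\ge8k$, we mark a centroid of it, that is, a vertex whose deletion leaves parts of weight at most $W/2$. This adds at most $k$ nodes to $X$.

To bound the number of steps, consider the sum of $\max\{0,\text{weight}-4k\}$ over the chunks of both trees. Initially this potential is at most $2|B|$. Before a step, the chosen chunk contributes $W-4k$. Ignoring the new nodes of $X$, its parts contribute at most $W-8k$:

- if two or more parts have weight above $4k$, then $4k$ is subtracted at least twice;
- otherwise, the contribution is at most $W/2-4k\le W-8k$.

The new nodes of $X$ raise the potential by at most $k$ in each tree. So each step lowers the potential by at least $2k$. There are thus at most $|B|/k$ steps, and $|X|\le2|B|$.

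For a final chunk $Q$, let $Z_Q$ be the set of nodes of $X$ that occur in the bags of $Q$. Such a node either has its top in $Q$ or occurs in the bag of the highest vertex of $Q$. Hence $|Z_Q|\le9k$. In the tree of $H$, add $Z_Q$ to every bag of $Q$, for every chunk $Q$. This is still a tree decomposition, since $Q$ is connected and each node of $Z_Q$ already occurs in it. Let $\widehat H$ be obtained by saturating its bags.

The unmarked bags now have size at most $10k$, and the marked bags are unchanged. This proves the first property.

Let $R$ be a component of $G\setminus X$. The bags that meet $R$ form a subtree with no marked vertex, so they lie in a single chunk $Q$. Every node of $N_G(R)$ belongs to $X$ and shares a bag with a node of $R$. Hence $N_G(R)\subseteq Z_Q$, which proves the second property. ∎

### 5.2. A Zigzag with Few Edges

**Lemma 5.2.** *Let $h$ and $h'$ be triangulations of a graph $G$ on $r$ nodes, and let $M=|E(h)|+|E(h')|$. There is a zigzag from $h$ to $h'$ whose members have at most $11r+496M$ edges.*

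*Proof.* Put $k_j=10^j$. We define graphs $G_j$ on node sets $V_j$, with triangulations $h_j$ and $h'_j$. We start from $G_0=G$, $h_0=h$ and $h'_0=h'$.

At level $j$, apply Lemma 5.1 to $G_j$, $h_j$, $h'_j$ and $k_j$. Let $B_j$ and $V_{j+1}$ be its sets $B$ and $X$. Obtain $G_{j+1}$ from $G_j[V_{j+1}]$ by saturating $N_{G_j}(R)$ for each component $R$ of $G_j\setminus V_{j+1}$. Put $h_{j+1}=\widehat{h_j}[V_{j+1}]$ and $h'_{j+1}=\widehat{h'_j}[V_{j+1}]$. By the second property in Lemma 5.1, both are triangulations of $G_{j+1}$. Once $k_j\ge r$, the set $V_{j+1}$ is empty.

By the first property and induction, every clique of $h_j$ of size greater than $k_j$ is a clique of $h$. So is every clique of $\widehat{h_j}$ of size greater than $10k_j$. Counting edges along a perfect elimination ordering gives
$$|E(\widehat{h_j})|\le M+10k_j|V_j|.\tag{1}$$
The same statements hold for $h'$.

We show by downward induction on $j$ that $G_j$ has a zigzag from $h_j$ to $h'_j$ whose members have at most
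$$b_j=M+11\sum_{i\ge j}k_i|V_i|$$
edges. This is trivial when $V_j$ is empty.

For the induction step, let $J$ be a triangulation of $G_{j+1}$. Let $L$ be a triangulation of $G_j\setminus V_{j+1}$ with no edge between distinct components $R$ of that graph. Define $J\oplus L$ to consist of $J$, $L$, and all edges between $R$ and $N_{G_j}(R)$ for each $R$. Each set $N_{G_j}(R)$ is a clique of $J$, so $J\oplus L$ is a triangulation of $G_j$. The operation preserves containment in both arguments. If the cliques of $L$ have size at most $2k_j$, then
$$|E(J\oplus L)|\le|E(J)|+(2k_j+9k_j)|V_j|.\tag{2}$$

Let $L_j$ be the union of the graphs $h_j[R]$, and let $L'_j$ be the union of the graphs $h'_j[R]$. Their cliques have size at most $k_j$, because the components $R$ avoid $B_j$. We concatenate four zigzags.

1. Take $h_j\subseteq\widehat{h_j}\supseteq h_{j+1}\oplus L_j$. The second containment follows from the second property in Lemma 5.1.
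2. Pass from $h_{j+1}\oplus L_j$ to $h'_{j+1}\oplus L_j$, using the induction hypothesis in the first argument.
3. Pass from $h'_{j+1}\oplus L_j$ to $h'_{j+1}\oplus L'_j$, using Lemma 4.1 in the second argument. The intermediate graphs in that argument have cliques of size at most $2k_j$ and no edges between distinct components $R$.
4. Take $h'_{j+1}\oplus L'_j\subseteq\widehat{h'_j}\supseteq h'_j$.

By (1) and (2), all members have at most $b_{j+1}+11k_j|V_j|=b_j$ edges.

It remains to bound $b_0$. A node of $B_i$ has degree at least $k_i$ in $h$ or in $h'$. Summing a geometric series for each node $v$ gives
$$\sum_{i\ge0}k_i|B_i|\le\frac{10}{9}\sum_v\bigl(\deg_h(v)+\deg_{h'}(v)\bigr)=\frac{20}{9}M.$$
Since $k_{i+1}|V_{i+1}|\le20k_i|B_i|$, we get $\sum_{i\ge0}k_i|V_i|\le r+45M$. Thus $b_0\le11r+496M$. ∎

### 5.3. Main Result

To bound the fill, we apply Lemma 5.2 only to the nodes that are incident with fill edges.

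**Lemma 5.3.** *Let $h$ and $h'$ be minimal triangulations of $g$, and let $A$ be the set of endpoints of their fill edges. There is a zigzag from $h$ to $h'$ whose members have fill at most*
$$518\bigl(\mathrm{fill}(h)+\mathrm{fill}(h')+2|E(g[A])|\bigr).$$

*Proof.* Let $g^+$ be the graph of the edges common to $h$ and $h'$. We first show that no hole of $g^+$ contains a node $c\notin A$. Such a node has the same neighbors in $g^+$, $h$ and $h'$. Suppose that it lies on a hole, between the nodes $u$ and $v$. The rest of the hole is a path from $u$ to $v$ whose interior avoids $N[c]$. Since $h$ and $h'$ are chordal, both contain the edge $\{u,v\}$. So this edge is in $g^+$, a contradiction.

Next, let $G$ be any graph with a node $c$ that lies on no hole. For each component $C$ of $G\setminus N_G[c]$, the set $N_G(C)$ is a clique of $G$. Indeed, a shortest path through $C$ between two nonadjacent members would form a hole with $c$.

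Given a triangulation $J$ of $G\setminus\{c\}$, take $J[N_G(c)]$ and add $c$ adjacent to all of its nodes. Then glue on the graphs $J[N_G[C]]$ along the cliques $N_G(C)$. The result is a triangulation of $G$ that uses only edges of $J$ and $G$. This construction preserves containment between triangulations.

Start from $g^+[A]$, and restore the nodes outside $A$ one at a time by this construction. We obtain a containment-preserving map $\Phi$ from triangulations of $g^+[A]$ to triangulations of $g^+$, and hence of $g$. It satisfies $E(\Phi(J))\subseteq E(J)\cup E(g^+)$.

In particular, $\Phi(h[A])\subseteq h$, and so $\Phi(h[A])=h$ by minimality. Likewise $\Phi(h'[A])=h'$. The edges of $g^+$ that are not in $g$ lie inside $A$, and hence in $J$. Therefore $\mathrm{fill}(\Phi(J))\le|E(J)|$.

Apply Lemma 5.2 to the triangulations $h[A]$ and $h'[A]$ of $g^+[A]$. Here $M=\mathrm{fill}(h)+\mathrm{fill}(h')+2|E(g[A])|$ and $r=|A|\le2M$. The image of its zigzag under $\Phi$ is the required one. ∎

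**Theorem 5.4.** *With $\kappa=\mathrm{fill}$, algorithm $\mathsf{EnumRanked}$ enumerates the minimal triangulations with polynomial delay. Whenever $h_1$ is printed before $h$ and the minimal triangulation $h_2$ is not, the following hold.*

1. *$|E(h)|\le519\,(|E(h_1)|+|E(h_2)|)$.*
2. *If $g$ is $d$-degenerate, then $\mathrm{fill}(h)\le518(4d+1)\,(\mathrm{fill}(h_1)+\mathrm{fill}(h_2))$.*

*Consequently, a seed that is $\alpha$-approximate for the number of edges gives an $O(\alpha)$-ranked order by the number of edges. A seed that is $\alpha$-approximate for fill gives an $O((d+1)\alpha)$-ranked order by fill.*

*Proof.* Combine Theorem 3.5 with Lemma 5.3 for $h_1$ and $h_2$. For the first claim, use $|E(g[A])|\le m$ and $|E(h)|=m+\mathrm{fill}(h)$. For the second, use $|E(g[A])|\le d|A|\le2d(\mathrm{fill}(h_1)+\mathrm{fill}(h_2))$. The consequences follow by taking $h_1=h_0$. ∎

Seeds for these two costs are provided, for example, by the approximation algorithms in [1] and [21]. We have not tried to optimize the constants.

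## 6. Exact Ranking by Width

We now relax the delay instead of the order, and answer the question of Ravid et al. [22].

**Theorem 6.1.** *There is a computable function $f$ such that, given $g$ and $k$, the minimal triangulations of width at most $k$ can be enumerated in nondecreasing order of width with delay $f(k)\,n^{O(1)}$.*

We assume that $g$ is connected. Otherwise, add a node adjacent to all others. This preserves the minimal triangulations and raises every width by one.

### 6.1. Feasible Cliques

A *potential maximal clique* (PMC) of a graph is a maximal clique of one of its minimal triangulations. For a connected set $C$ of nodes, the *realization* $g_C$ is $g[N[C]]$ with $N(C)$ saturated. In particular, $g_{V(g)}=g$.

**Theorem 6.2** (Bouchitté and Todinca [6]). *Let $\Omega$ be a nonempty set of nodes of a connected graph $g$.*

1. *$\Omega$ is a PMC if and only if no component $C$ of $g\setminus\Omega$ has $N(C)=\Omega$, and every nonadjacent pair in $\Omega$ lies in $N(C)$ for some such component.*
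2. *Let $\Omega$ be a PMC. The minimal triangulations that have $\Omega$ as a maximal clique are exactly the unions of the clique on $\Omega$ with one minimal triangulation of $g_C$ for each component $C$ of $g\setminus\Omega$.*

Call a PMC *$k$-feasible* if it is a maximal clique of a minimal triangulation of width at most $k$. Such a triangulation is a *witness* for the PMC.

**Lemma 6.3.** *The $k$-feasible PMCs of a connected graph $G$ of treewidth at most $k$ can be enumerated, each with one witness, with delay $f(k)\,|V(G)|^{O(1)}$ for a computable $f$.*

*Proof.* We claim that a PMC $\Omega$ is $k$-feasible if and only if saturating $\Omega$ keeps the treewidth at most $k$. Necessity is clear.

For sufficiency, note that each realization $G_C$ of a component of $G\setminus\Omega$ is a subgraph of the saturated graph. Compute a triangulation of $G_C$ of width at most $k$ by Bodlaender's algorithm [4], and minimize it. By Theorem 6.2, these triangulations and the clique on $\Omega$ form a witness.

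The conditions in the first part of Theorem 6.2 are expressible in monadic second-order (MSO) logic, with $\Omega$ as a free set variable. So is the condition on treewidth. Indeed, treewidth at most $k$ is characterized by a finite set of forbidden minors that is computable from $k$ [20]. Minor containment is expressible in MSO, and we interpret adjacency as "adjacent in $G$, or distinct and both in $\Omega$."

Courcelle's theorem [11] states that an MSO sentence can be tested in fixed-parameter linear time on node-labeled graphs of bounded treewidth. So, given sets $I$ and $O$, we can decide within the required time whether some $k$-feasible PMC contains $I$ and avoids $O$. Branch on the nodes one at a time, placing each in $I$ or in $O$, and enter a branch only if this test succeeds. This takes $O(|V(G)|)$ tests per answer. ∎

### 6.2. Enumeration

A *block* of a minimal triangulation $h$ is either $V(g)$ or a component of $g\setminus\Omega$ for a maximal clique $\Omega$ of $h$. There are at most $n^2+1$ blocks. The *context* of a block $C$ is the pair $(C,F)$, where $F$ is the set of edges of $h$ with no endpoint in $C$.

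By Theorem 6.2, the graph $h[N[C]]$ is a minimal triangulation of $g_C$. Replacing it with any other minimal triangulation of $g_C$ gives a minimal triangulation of $g$, in which $C$ is a block with the same context. The width of the result is at most the larger of the widths of $h$ and the replacement.

*Proof of Theorem 6.1.* For $j\ge\mathrm{tw}(g)$, consider the following procedure.

1. Generate one minimal triangulation of width at most $j$, using [4].
2. Whenever a triangulation is generated, append to a queue those of its contexts that have not been seen before.
3. While the queue is nonempty, remove a context $(C,F)$ and apply Lemma 6.3 to $g_C$ and $j$. For each listed PMC $\Omega$ with witness $h_\Omega$, generate the graph with the edge set $F\cup E(h_\Omega)$.

Every generated graph is a minimal triangulation of width at most $j$. Each context in the queue has a realization of treewidth at most $j$, and so yields at least one graph. Hence the delay is $f(j)\,n^{O(1)}$.

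A graph generated in step 3 has $(C,F)$ among its contexts, and $\Omega$ is a maximal clique of its restriction to $N[C]$. So each graph is generated $O(n^3)$ times.

For completeness, we prove the following by induction on $|C|$.

> If $h$ is generated, $C$ is a block of $h$, and $h^*$ is a minimal triangulation of $g_C$ of width at most $j$, then the graph obtained from $h$ by replacing $h[N[C]]$ with $h^*$ is also generated.

Choose a maximal clique $\Omega\supseteq N(C)$ of $h^*$. By the first part of Theorem 6.2, $N(C)$ is not a PMC of $g_C$, so $\Omega$ meets $C$. The set $\Omega$ is $j$-feasible in $g_C$. Hence the context of $C$ generates a triangulation $h_1$ whose restriction to $N[C]$ has $\Omega$ as a maximal clique. Since $\Omega$ meets $C$, it is a maximal clique of $h_1$ as well.

Let $C_1,\dots,C_s$ be the components of $g_C\setminus\Omega$. They are proper subsets of $C$. Since $N(C)\subseteq\Omega$, they are also components of $g\setminus\Omega$, and hence blocks of $h_1$. Their realizations in $g$ and in $g_C$ coincide. By Theorem 6.2, $h^*$ is the union of the clique on $\Omega$ and the minimal triangulations $h^*[N[C_i]]$ of these realizations.

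Apply the induction hypothesis to $C_1,\dots,C_s$ in turn. Each replacement keeps $\Omega$ a maximal clique, so the remaining sets are still blocks. The final graph is the required one. The case $C=V(g)$ shows that every minimal triangulation of width at most $j$ is generated.

Finally, run the procedure for $j=\mathrm{tw}(g),\dots,k$ in this order. If $\mathrm{tw}(g)>k$, which we can test by [4], there are no answers. Each triangulation is generated $O((k+1)n^3)$ times in total, and is first generated in the round that equals its width. Lemma 2.3 completes the proof. ∎

## 7. Concluding Remarks

We showed that one good tree decomposition suffices for listing all proper tree decompositions in nearly ranked order with polynomial delay, with no assumption on the graph. The reason is structural: flips connect any two minimal triangulations through triangulations that are not much more expensive. We also showed that exact ranking by width is possible with fixed-parameter delay.

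Several questions remain open.

- On arbitrary graphs, Theorem 5.4 ranks within a constant factor (given a constant-factor seed) only by the total number of edges. For fill itself, its factor grows with the degeneracy. We do not know whether this dependence is necessary.
- Proposition 4.5 shows that the factor 2 is optimal for general bag measures. For width, we have only ruled out exact ranking.
- The function $f$ in Theorem 6.1 comes from Courcelle's theorem and is very large. It would be interesting to match the best running time for computing treewidth.
- Both algorithms store their answers and may use exponential space. Unranked enumeration needs only polynomial space [7], and we do not know whether our guarantees on the order can be kept within that bound.
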